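\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{mechanism}{Mechanism}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\plu}{\mathrm{plu}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Tight Metric Distortion Bounds for Deterministic Summable Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A voting rule is summable with $s$ counters if each ballot contributes a vector of $s$ integers and the sum of these vectors determines the winner.
Weighted-tournament rules on $m$ candidates use at most $m^2$ counters, and deterministic ones cannot reach the optimal metric distortion of $3$.
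We show that no other summary of polynomial size reaches it either.
For $m^2\le s\le 2^{m^{1/5}}$, the best distortion of a deterministic rule with $s$ counters is
$3+\Theta\bigl((\log m/\log s)^2\bigr)$.
Thus distortion $3+\varepsilon$ takes $m^{\Theta(1/\sqrt\varepsilon)}$ counters.
Distortion exactly $3$ takes at least $2^{\Omega(m^{1/4})}$ counters, although a randomized rule attains it with $m^2$.
The lower bounds place no restriction on what the counters record, and they extend to the compilation complexity of every anonymous deterministic rule.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A ranked ballot records which candidates a voter prefers, but not by how much.
The resulting loss of welfare is measured by \emph{distortion} \cite{PR06}.
In metric voting \cite{ABEPS18}, the rankings are induced by unknown distances between voters and candidates, and a rule has distortion $\alpha$ if the total distance from the voters to its winner is always within a factor $\alpha$ of the minimum.
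No deterministic rule has distortion below $3$ \cite{ABEPS18}, and this bound is attained by Plurality Matching \cite{GHS20} and Plurality Veto \cite{KK22}.

These optimal rules work with the individual ballots.
Classical rules such as Plurality, Borda and Copeland need much less.
Each polling station can publish a short list of totals, and anyone can add the lists and compute the winner.
Such rules are called \emph{summable}.
Their totals are easy to store, combine and audit, which is one of the reasons that Charikar et al.~\cite{CRTW25} give for studying \emph{weighted-tournament rules}, or \emph{C2 rules}.
A C2 rule records only how many voters prefer $a$ to $b$ for each pair of candidates.

The best distortion of a deterministic C2 rule was bounded above by $5$ \cite{ABEPS18}, then by $2+\sqrt5$ \cite{MW19}, and then by $3.9312$ \cite{CRTW25}.
The last of these papers also showed that it is at least $3.1128$.
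Lin and Wang~\cite{LW26} narrowed the range to $[3.1828,\,1+2\sqrt2]$.
Pairwise totals are therefore not enough for distortion $3$.
Larger summaries help: with $m$ candidates, the aggregate rankings of all $k$-tuples form a list of $m^{O(k)}$ totals and suffice for distortion $3+\widetilde O(k^{-1/4})$ \cite{CRTW25}.

The lower bounds for C2 rules leave open whether pairwise comparisons are simply the wrong thing to count.
A rule could also record first places, the positions of the candidates, or totals with no natural interpretation.
We ask whether any summary of polynomial size allows a deterministic rule to reach distortion $3$, and how the best distortion depends on the size of the summary.

\subsection{Our Contributions}

Let $D_m(s)$ be the best distortion of a deterministic rule on $m$ candidates whose winner is determined by $s$ integer counters summed over the ballots.
The counters may be arbitrary functions of a ranking.
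We prove that, for large $m$,
\[
    D_m(s)=3+\Theta\!\left(\Bigl(\frac{\log m}{\log s}\Bigr)^{2}\right)
    \qquad\text{whenever } m^2\le s\le 2^{m^{1/5}}.
\]
In particular, every deterministic rule with polynomially many counters has distortion bounded away from $3$.
Distortion exactly $3$ requires $2^{\Omega(m^{1/4})}$ counters (Corollary~\ref{cor:tight}).
The randomized C2 rule Maximal Lotteries has distortion $3$ \cite{CRWW24}, so at this level of distortion randomization reduces the size of the summary from $2^{m^{\Omega(1)}}$ to $m^2$.

The upper bound is a short argument (Section~\ref{sec:upper}).
It modifies the Simultaneous Lottery Veto rule of Charikar et al.~\cite{CRTW25} by starting from the true first-place counts and choosing the veto rates by a minimax argument.

Our main result is the lower bound (Section~\ref{sec:lower}).
As in the lower bounds for C2 rules \cite{CRTW25,LW26}, we need profiles that have the same summary and together make every candidate a bad choice.
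The difficulty is that the summary is unknown, so the profiles cannot be written down in advance.
We arrange some of the candidates on a cycle and let each voter move a few short pieces of the cycle to the bottom of her ranking.
The number of moved pieces follows one of two distributions with the same first $k$ moments.
We then hide the cycle among randomly chosen decoys, so that no fixed bounded function of a ranking can tell the two distributions apart, except with advantage $m^{-\Omega(k)}$.
A small set of additional voters makes the summaries exactly equal.

Finally, we remove the assumption that summaries are combined by addition.
The \emph{compilation complexity} of a rule is the number of bits needed to summarize $n$ ballots so that the winner can be found once the remaining ballots arrive \cite{CLMR09}.
We show that every anonymous deterministic rule with distortion $3+\varepsilon$ has compilation complexity $m^{\Omega(1/\sqrt\varepsilon)}\log n$ for large $m$ and $n$ (Section~\ref{sec:compilation}).
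The upper bound shows that the exponent is tight up to a constant factor.

\subsection{Additional Related Work}

Chevaleyre et al.~\cite{CLMR09} and Xia and Conitzer~\cite{XC10} bounded the compilation complexity of particular voting rules.
Kempe~\cite{Kempe20} and Chen et al.~\cite{CCW26} studied distortion when the communication of the voters is limited.
In our model each voter submits her full ranking, and only the aggregate is limited.
Halpern et al.~\cite{HHT24} showed that aggregate rankings of small sets of candidates do not even determine the Plurality winner.
A lower bound for such information therefore says nothing by itself about general summaries.
For randomized rules, aggregate rankings of triples give distortion $\frac73$ \cite{CFHRWY26}.

Our lower bound uses two ideas from complexity theory.
The two distributions come from a dual polynomial for the OR function \cite{NS94,Spalek08}, which we modify to control its tail.
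The use of decoys to pass from low-degree functions to arbitrary ones follows the idea of Sherstov's pattern matrix method \cite{Sherstov11}.
Here the decoys are themselves candidates, so they must fit into the hard metrics and must be bad choices too.

\section{Preliminaries}\label{sec:preliminaries}

Let $C$ be a set of $m\ge2$ candidates and let $\cL$ be the set of strict rankings of $C$.
A \emph{profile} $\sigma$ assigns a ranking $\succ_v$ to each of $n$ voters, where $n$ is arbitrary.
For a set $I\subseteq C$, we write $I\succ j$ if every member of $I$ is ranked above $j$, and define $j\succ I$ in the same way.
We write $\plu(I)$ for the fraction of voters whose first choice lies in $I$.

A pseudo-metric $d$ on the voters and candidates is \emph{consistent} with $\sigma$ if $d(v,a)\le d(v,b)$ whenever $a\succ_v b$.
The \emph{social cost} of a candidate is $\SC(c,d)=\sum_v d(v,c)$.
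The \emph{distortion} of a deterministic rule $f$ is the least $\alpha$ such that $\SC(f(\sigma),d)\le\alpha\min_c\SC(c,d)$ for all profiles $\sigma$ and all consistent $d$.

\begin{definition}[Tallies and summable rules]
A \emph{tally with $s$ counters} is a map $T:\cL\to\mathbb Z^s$.
Its value on a profile is $T(\sigma)=\sum_vT(\succ_v)$.
A deterministic rule \emph{uses $s$ counters} if, for some such $T$, its winner depends only on $T(\sigma)$.
We write $D_m(s)$ for the infimum distortion of these rules.
\end{definition}

We assume nothing about the size of the entries of $T$, its symmetry, or the time needed to compute it.
The number of voters may be one of the counters.
Integrality cannot be dropped, since one real counter with rationally independent values determines how often every ranking occurs.

\section{Upper Bound for Deterministic Summable Rules}\label{sec:upper}

In Simultaneous Plurality Veto \cite{KK23}, each candidate starts with its share of first places as its score.
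Every voter then continuously reduces the score of her least preferred candidate in the set $X$ of candidates with positive score.
This rule has distortion $3$ and uses at most $m2^m$ counters, namely the first-place counts and the last-place counts within every $X$.
Following Charikar et al.~\cite{CRTW25}, we replace the last-place counts by rates that can be computed from a smaller tally.

\subsection{The Minimax Veto Rule}

Fix an integer $k\ge4$.
Our tally records the number of first places of each candidate.
For each $c\in C$ and each $B\subseteq C\setminus\{c\}$ with $|B|\le k$, it also records the number of voters with $B\succ c$.
There are at most $m+m^{k+1}\le m^{k+2}$ counters.

Let $\mathcal F$ be the set of probability distributions on $\cL$ under which all the recorded events have their observed frequencies.
This set is compact, depends only on the tally, and contains the empirical distribution of the profile.
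For each nonempty $X\subseteq C$, let $q_X$ be a probability distribution on $X$ that minimizes
\begin{equation}\label{eq:game}
    \max_{j\in X,\ I\subseteq X\setminus\{j\}}
    \Bigl(q_X(I)+\max_{P\in\mathcal F}P[I\succ j]\Bigr).
\end{equation}

\begin{mechanism}[Minimax Veto Rule]\label{mech:veto}
Give each candidate $c$ the score $\plu(\{c\})$.
While the set $X$ of candidates with positive score is nonempty, reduce the score of each $c\in X$ at rate $q_X(c)$.
Select a member of the last nonempty set $X$.
All ties are broken in a fixed way.
\end{mechanism}

\begin{theorem}\label{thm:upper}
For every $k\ge4$, the Minimax Veto Rule uses at most $m^{k+2}$ counters and has distortion at most $3+67/k^2$.
\end{theorem}

\subsection{Proof of the Upper Bound}

Put $\delta=10/(k+1)^2$, so that $\delta\le\frac25$.
We weight the positions in a ranking by a polynomial, an idea also used for randomized rules in \cite{CFHRWY26}.

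\begin{lemma}\label{lem:polynomial}
There is a nondecreasing polynomial $H$ of degree at most $k$ with $H(0)=0$, $H(1)=1$ and $\int_0^1H(u)\,du\le\delta$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil k/2\rceil$, let $G$ be the Legendre polynomial of degree $\ell$ shifted to $[0,1]$, and let $u^*$ be its largest zero.
By Bruns' inequality \cite[Theorem~6.21.2]{Szego}, the largest zero of the unshifted polynomial is at least $\cos\frac{2\pi}{2\ell+1}$.
Hence $1-u^*\le\sin^2\frac{\pi}{2\ell+1}\le\delta$.

Let $H$ be the polynomial with $H(0)=0$ and $H(1)=1$ whose derivative is proportional to $\bigl(G(u)/(u-u^*)\bigr)^2$.
It is nondecreasing and has degree $2\ell-1\le k$.
Since $G$ is orthogonal to $G(u)/(u-u^*)$, we have $\int_0^1(u-u^*)H'(u)\,du=0$.
Integration by parts gives $\int_0^1H=1-u^*$.
\end{proof}

\begin{lemma}\label{lem:rates}
For every nonempty $X\subseteq C$, the value of \eqref{eq:game} is at most $1+\delta$.
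\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to fix a distribution over pairs $(I,j)$ and find a distribution $q$ on $X$ for which the expression in parentheses has expectation at most $1+\delta$.
Let $p$ be the marginal distribution of $j$.
For a ranking $\rho$ and $c\in X$, let $u_\rho(c)$ be the $p$-mass of the candidates ranked above $c$, and put
\[
    q_\rho(c)=H\bigl(u_\rho(c)+p(c)\bigr)-H\bigl(u_\rho(c)\bigr).
\]
These numbers are nonnegative and sum to one.
Both $q_\rho(c)$ and $H(u_\rho(c))$ are polynomials of degree at most $k$ in the indicators $\one[b\succ_\rho c]$.
Their expectations are therefore the same under all $P\in\mathcal F$.
Denote them by $q(c)$ and $\overline H(c)$.

If $I\succ_\rho j$, then $q_\rho(I)\le H(u_\rho(j))$ by telescoping.
Thus $q_\rho(I)+\one[I\succ_\rho j]\le1+H(u_\rho(j))$ for every $\rho$, and
\[
    q(I)+P[I\succ j]\le1+\overline H(j)\qquad\text{for every }P\in\mathcal F.
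\]
For each $\rho$, the sum $\sum_jp(j)H(u_\rho(j))$ is a lower Riemann sum for $\int_0^1H$.
Hence $\sum_jp(j)\overline H(j)\le\delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P$ be the empirical distribution of the profile and let $j$ be the winner.
The process lasts one unit of time, and $j\in X$ throughout.
Fix $I\subseteq C\setminus\{j\}$.
By Lemma~\ref{lem:rates}, the total score of $I$ always falls at rate at most
$1+\delta-P[I\cap X\succ j]\le1+\delta-P[I\succ j]$.
This score starts at $\plu(I)$ and ends at zero, so
\begin{equation}\label{eq:hall}
    P[I\succ j]\le\plu(C\setminus I)+\delta.
\end{equation}

Let $d$ be consistent with the profile and let $o$ be an optimal candidate.
Put $x_c=d(c,o)$ and $I_t=\{c:x_c\le t\}$.
For every voter $v$, consistency and the triangle inequality give
\[
    d(v,j)-d(v,o)\le\min_{c:\,j\succeq_vc}x_c=\int_0^{x_j}\one[I_t\succ_vj]\,dt.
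\]
If $c_v$ is the first choice of $v$, then $x_{c_v}\le2d(v,o)$.
Summing over the voters and applying \eqref{eq:hall} for $0\le t<x_j$, we obtain
\[
    \SC(j,d)-\SC(o,d)\le\sum_vx_{c_v}+\delta nx_j\le2\SC(o,d)+\delta nx_j.
\]
The triangle inequality also gives $nx_j\le\SC(j,d)+\SC(o,d)$.
The distortion is therefore at most $\frac{3+\delta}{1-\delta}=3+\frac{4\delta}{1-\delta}\le3+67/k^2$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

This section shows that no tally does substantially better than the one above.
We set $\gamma=10^{-12}$ and make no attempt to optimize constants.

\begin{theorem}\label{thm:lower}
Let $k$ and $s$ be positive integers with
\begin{equation}\label{eq:size}
    s\le\Bigl(\frac{\gamma\sqrt m}{k^2}\Bigr)^{k}.
\end{equation}
Then $D_m(s)\ge3+\gamma/k^2$.
\end{theorem}

\begin{corollary}\label{cor:tight}
For all sufficiently large $m$ and all $m^2\le s\le2^{m^{1/5}}$,
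\[
    D_m(s)=3+\Theta\bigl((\log m/\log s)^2\bigr),
\]
with absolute implied constants.
Moreover, every deterministic rule with distortion $3$ needs $2^{\Omega(m^{1/4})}$ counters.
\end{corollary}

\begin{proof}
For the lower bound, take $k=\lceil20\log s/\log m\rceil$.
For large $m$ we have $k\le m^{1/5}$, so $\gamma\sqrt m/k^2\ge m^{1/20}$ and \eqref{eq:size} holds.
For the upper bound, apply Theorem~\ref{thm:upper} with $k=\lfloor\log s/\log m\rfloor-2$ if $s\ge m^6$.
Otherwise use Copeland, which has at most $m^2$ counters and distortion at most $5$ \cite{ABEPS18}.
Finally, for $k=\lfloor(\gamma\sqrt m/2)^{1/2}\rfloor$, condition \eqref{eq:size} holds for every $s\le2^k$.
\end{proof}

\subsection{Lower-Bound Framework}

We use a three-level form of the biased metrics of Charikar and Ramakrishnan~\cite{CR22}.
Three-level metrics also appear in the lower bounds for C2 rules \cite{CRTW25,LW26}.

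A \emph{test} is a pair $(i,J)$ with $i\in C$ and $J\subseteq C\setminus\{i\}$.
Given a test, put $x_i=0$, put $x_c=2$ for $c\in J$, and put $x_c=1$ for all other candidates.
For a ranking $\rho$, let $b_\rho=1$ if $i\succ_\rho J$ and $b_\rho=2$ otherwise.
The \emph{excess} of a candidate $c$ in $\rho$ is
\[
    \varphi_\rho(c)=\min_{c':\,c\succeq_\rho c'}x_{c'}-b_\rho.
\]
The excess is at least $-2$, and it does not decrease as we move down the ranking.
For $j\in J$, the definition gives
\begin{equation}\label{eq:excess}
    \varphi_\rho(j)=
    \begin{cases}
        \one[i\succ_\rho J]+\one[C\setminus J\succ_\rho j]-1&\text{if }i\succ_\rho j,\\
        -2&\text{if }j\succ_\rho i.
    \end{cases}
\end{equation}

\begin{lemma}\label{lem:metric}
Suppose that, for some test, a candidate $c$ has average excess $\varepsilon\ge0$ over the voters of a profile.
Then there is a consistent metric in which the social cost of $c$ is at least $3+\varepsilon$ times the minimum.
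\end{lemma}

\begin{proof}
Write $b_v$ for the value of $b_\rho$ at the ranking of $v$, and define
\[
    d(v,a)=\frac{b_v}{2}+\min_{a':\,a\succeq_va'}x_{a'}\qquad(a\in C).
\]
These distances are consistent with the ranking of $v$.
Since $x_a-x_{a'}\le b_v$ whenever $a\succeq_va'$, they satisfy
$\max\{\frac{b_v}2,\,x_a-\frac{b_v}2\}\le d(v,a)\le\frac{b_v}2+x_a$.
For any voters $v,v'$ and candidates $a,a'$, it follows that
\[
    d(v,a')+d(v',a')+d(v',a)\ge\frac{b_v}2+\frac{b_{v'}}2+\Bigl(x_a-\frac{b_{v'}}2\Bigr)\ge d(v,a).
\]
Hence every edge of the complete bipartite graph between voters and candidates is a shortest path, and $d$ extends to the shortest-path metric.

We have $d(v,i)=b_v/2$, so $0<\SC(i,d)\le n$ and $d(v,c)-3d(v,i)$ is the excess of $c$ in the ranking of $v$.
Thus $\SC(c,d)=3\SC(i,d)+\varepsilon n\ge(3+\varepsilon)\SC(i,d)$.
\end{proof}

Theorem~\ref{thm:lower} will follow from the next proposition, which we also use in Section~\ref{sec:compilation}.

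\begin{proposition}\label{prop:common}
Assume \eqref{eq:size}, and let $T$ be a tally with $s$ counters.
There is a finite family of profiles on which $T$ takes the same value, such that every candidate has average excess at least $\gamma/k^2$ for some test and some profile in the family.
\end{proposition}

We will work with \emph{weighted profiles}, which assign a nonnegative rational weight to each ranking.
Tallies and total excess extend linearly to weighted profiles and to their differences.
Clearing a common denominator turns finitely many weighted profiles into ordinary ones, and preserves both average excess and equality of tallies.

\subsection{Two Distributions with Equal Moments}

From now on, let $R=6000k^2+1$.
We need two distributions with the same first $k$ moments, one concentrated at $1$ and the other at $0$.
We use divided differences at quadratically spaced points, as in \v{S}palek's dual polynomial for OR \cite{Spalek08}.
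An extra point at $20$ makes the tail of the first distribution light.

\begin{lemma}\label{lem:moments}
There are rational probability distributions $\mu$ and $\nu$ on $\{0,\ldots,R-1\}$ that give the same expectation to every polynomial of degree at most $k$ and satisfy
\begin{equation}\label{eq:moments}
    \nu(0)\ge\frac9{10},\qquad
    \mu(1)\ge\frac{39}{40},\qquad
    \sum_{w\ge2}w\,\mu(w)\le\frac1{20}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\{0,1,20\}\cup\{6000j^2:1\le j\le k\}$.
For $w\in Z$, let $\psi(w)$ be proportional to $\prod_{w'\in Z\setminus\{w\}}(w-w')^{-1}$, scaled so that $\psi(0)=1$.
By Lagrange interpolation, $\sum_w\psi(w)g(w)=0$ for every polynomial $g$ of degree at most $|Z|-2=k+1$.
The signs of $\psi$ alternate along $Z$, so $\psi(1)<0<\psi(20)$.
For $w=6000j^2$,
\[
    |\psi(w)|=\prod_{w'\in Z\setminus\{0,w\}}\frac{w'}{|w-w'|}
    =\frac1{w-1}\cdot\frac{20}{w-20}\cdot\frac{2(k!)^2}{(k+j)!\,(k-j)!}
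    \le\frac{160}{w^2}.
\]
Consequently, $\sum_{w>20}w|\psi(w)|\le\frac{160}{6000}\sum_{j\ge1}j^{-2}<\frac1{20}$.

The positive and negative parts of $\psi$ have the same total mass, which is at least one.
Divide them by this mass to obtain $\nu$ and $\mu$, respectively.
Their first $k$ moments agree.
Since $\mu$ is supported on $1$ and the points above $20$, the last inequality in \eqref{eq:moments} holds, and it implies the second.
Every nonzero point in the support of $\nu$ is at least $20$.
Hence $20(1-\nu(0))\le\E_\nu[w]=\E_\mu[w]\le\frac{21}{20}$, which gives the first inequality.
\end{proof}

\subsection{A Cyclic Construction with Decoys}

Let $L=21R$ and $M=\lfloor m/L\rfloor$.
Condition \eqref{eq:size} implies $m\ge k^4/\gamma^2\ge L$, so $M\ge1$.
Fix $L$ disjoint \emph{pools} $U_{g,t}\subseteq C$ of size $M$, indexed by a \emph{group} $g\in\mathbb Z_R$ and a position $t\in\{1,\ldots,21\}$.
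Order the pools cyclically, so that $U_{g,t}$ is followed by $U_{g,t+1}$ and $U_{g,21}$ is followed by $U_{g+1,1}$.

A \emph{labeling} $\omega$ chooses one \emph{principal} candidate $a_{g,t}$ from each pool and gives every member of every pool a sign $\pm1$.
The other members of a pool are \emph{decoys}.
A decoy is \emph{upper} if its sign is $+1$ and \emph{lower} if its sign is $-1$.
The sign of a principal candidate is not used.

Given a labeling, we define two kinds of rankings.
Any order left unspecified is determined by a fixed order of $C$ that does not depend on the labeling.

For $h\in\mathbb Z_R$, the \emph{rotation at $h$} first lists the principal candidates $a_{h+1,1},\ldots,a_{h-1,21}$ in cyclic order.
It then lists the upper decoys outside group $h+1$, then $a_{h,1},\ldots,a_{h,21}$, and finally all remaining candidates.

A \emph{split ranking} has parameters $h\in\mathbb Z_R$, $r\in\{1,\ldots,20\}$ and $S\subseteq\mathbb Z_R\setminus\{h\}$.
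Each member of a pool outside group $h$ receives a \emph{level} in $\{1,0,-1\}$.
A principal candidate $a_{g,t}$ has level $-1$ if $g\in S$ and $t\le r$, and level $1$ otherwise.
The level of a decoy is either $0$ or its sign, according to an independent fair coin.
The ranking consists of six blocks, from top to bottom:
\begin{enumerate}
    \item $a_{h,r+1},\ldots,a_{h,21}$;
    \item the candidates at level $1$, pool by pool from $U_{h+1,1}$ to $U_{h-1,21}$;
    \item the candidates at level $0$ and the decoys of group $h$;
    \item $a_{h,1},\ldots,a_{h,r}$;
    \item the candidates at level $-1$, pool by pool from $U_{h+1,1}$ to $U_{h-1,21}$;
    \item the candidates that belong to no pool.
\end{enumerate}
On the principal candidates, this ranking cuts the cycle inside group $h$ and moves the first $r$ members of each group in $S$ to the bottom.

Let $P_h^\mu$ be the distribution of a split ranking with parameter $h$ when $r$ is uniform and, independently, $S$ is a uniformly random set of a size drawn from $\mu$.
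Define $P_h^\nu$ in the same way, and put $\Delta_h=P_h^\nu-P_h^\mu$.
Let $Q$ be the weighted profile $\sum_hP_h^\mu$ with an additional weight of $\frac12$ on each of the $R$ rotations.
For $g\in\mathbb Z_R$, put
\[
    Q_g=Q+\Delta_g.
\]
This weighted profile has total weight $3R/2$.
Its split voters with $h\ne g$ usually move one other group, while those with $h=g$ usually move none.

\begin{lemma}\label{lem:bad}
For every labeling and every candidate $c$, there are a group $g$ and a test for which the total excess of $c$ in $Q_g$ is at least $\frac1{10}$.
\end{lemma}

\begin{proof}
Let $B_g$ consist of all lower decoys, the upper decoys of group $g+1$, and the candidates in no pool.
In every ranking defined above,
\begin{equation}\label{eq:dominated}
    a_{g,21}\succ B_g.
\end{equation}
For rotations, this is immediate from the definition.
In a split ranking, $a_{g,21}$ lies in block 1 or 2.
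The only members of $B_g$ that can lie above block 3 are the upper decoys of group $g+1$, when $g+1\ne h$, and these come after $a_{g,21}$.

Every candidate that is not principal belongs to some $B_g$.
By \eqref{eq:dominated}, its excess is at least that of $a_{g,21}$ in every ranking we use, for any test.
It therefore suffices to consider a principal candidate $j=a_{g,t}$.

Let $i$ be the principal candidate preceding $j$ on the cycle, and let
\[
    J=\{a_{g,t},\ldots,a_{g,21}\}\cup B_g.
\]
We use the test $(i,J)$ in $Q_g$.
Let $\mathsf A$ be the event $i\succ J$ and let $\mathsf B$ be the event $C\setminus J\succ j$.
By \eqref{eq:excess}, the excess of $j$ is nonnegative if either event holds and is $1$ if both hold.
By \eqref{eq:dominated}, $\mathsf A$ holds as soon as $i$ is above $a_{g,t},\ldots,a_{g,21}$.
The set $C\setminus J$ consists of the principal candidates of the other groups, the candidates $a_{g,1},\ldots,a_{g,t-1}$, and the upper decoys outside group $g+1$.
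We claim the following lower bounds on the excess of $j$.
\begin{center}
\begin{tabular}{lcc}
\toprule
ranking & $t=1$ & $t\ge2$\\
\midrule
rotation at $g$ & $1$ & $1$\\
rotation at $g-1$ & $-2$ & $0$\\
any other rotation & $0$ & $0$\\
split, $h=g$, $S=\varnothing$ & $0$ & $-2\cdot\one[r=t-1]$\\
split, $h=g$, $S\ne\varnothing$ & $-1$ & $-1-2\cdot\one[r=t-1]$\\
split, $h\ne g$, $g\notin S$ & $0$ & $0$\\
split, $h\ne g$, $S=\{g\}$ & $1$ & $-2\cdot\one[r=t-1]$\\
split, $h\ne g$, $g\in S$, $|S|\ge2$ & $0$ & $-2$\\
\bottomrule
\end{tabular}
\end{center}

In the rotation at $h$, event $\mathsf A$ holds unless $h=g-1$ and $t=1$.
If $h=g$, then $\mathsf B$ holds as well.
This gives the first three rows.

Consider a split ranking with $h=g$.
If $t\ge r+2$, then $i,a_{g,t},\ldots,a_{g,21}$ appear in this order in block 1, so $\mathsf A$ holds.
If $t\le r$, then $j$ lies in block 4 and $i\succ j$, so the excess is at least $-1$.
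If in addition $S=\varnothing$, blocks 5 and 6 are contained in $B_g$, so $\mathsf B$ holds.
For $t=r+1$ we use the trivial bound $-2$.
This gives the next two rows.

Now consider a split ranking with $h\ne g$.
If $t=1$, then $i=a_{g-1,21}$ is above every principal candidate of group $g$, so $\mathsf A$ holds.
If $t\ge2$, then $\mathsf A$ holds whenever $i$ has level $1$, which is the case if $g\notin S$ or $t\ge r+2$.
If $S=\{g\}$ and $t\le r$, then $j$ lies in block 5.
The only members of $C\setminus J$ below block 4 are then $a_{g,1},\ldots,a_{g,t-1}$, which precede $j$, so $\mathsf B$ holds.
Using the bound $-2$ in the remaining cases gives the last three rows.

By symmetry among the groups, the split rankings with $S=\{g\}$ have total weight $\mu(1)$ in $Q_g$.
Those with $g\in S$ and $|S|\ge2$ have total weight $\sum_{w\ge2}w\mu(w)$.
Those with $h=g$ and $S\ne\varnothing$ have total weight $1-\nu(0)$.
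By \eqref{eq:moments}, the total excess for $t=1$ is at least
\[
    \frac12-1-(1-\nu(0))+\mu(1)\ge\frac38.
\]
For $t\ge2$, the event $r=t-1$ has probability $\frac1{20}$, and the total excess is at least
\[
    \frac12-\frac2{20}-(1-\nu(0))-\frac{2\mu(1)}{20}-2\sum_{w\ge2}w\mu(w)\ge\frac1{10}.\qedhere
\]
\end{proof}

\subsection{Hiding the Cycle}

We now choose the labeling at random.
The principal candidate of each pool is uniform, the signs are uniform, and all these choices are independent.
Upper decoys move between levels $1$ and $0$, and lower decoys move between levels $0$ and $-1$.
Together they conceal a principal candidate that moves from level $1$ to level $-1$.
Put
\[
    \theta=\frac{eL}{k}\sqrt{\frac2M},
\]
and write $\langle f,\Delta\rangle=\sum_\rho f(\rho)\Delta(\rho)$.

\begin{lemma}\label{lem:hiding}
If $\theta\le\frac12$, then every function $f:\cL\to[-1,1]$ and every $h\in\mathbb Z_R$ satisfy
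\[
    \E_\omega\bigl|\langle f,\Delta_h\rangle\bigr|\le4\theta^{k+1}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, we may fix $r$ and the labeling of group $h$.
Let $\mathcal U$ be the set of pools outside group $h$.
A split ranking is now determined by the levels of the members of these pools, with no further dependence on the labeling.
We can therefore view $f$ as a fixed function of the levels.

For $z\in\{\pm1\}^{\mathcal U}$, let $F_\omega(z)$ be the expectation of $f$ when the principal candidate of each pool $U$ has level $z_U$ and the decoys have their usual random levels.
Expand
\[
    F_\omega(z)=\sum_{A\subseteq\mathcal U}c_A(\omega)\prod_{U\in A}z_U.
\]
We first prove that
\begin{equation}\label{eq:coefficient}
    \E_\omega|c_A(\omega)|\le(2/M)^{|A|/2}.
\end{equation}

Consider one pool, with members $1,\ldots,M$, principal candidate $u$ and signs $\tau\in\{\pm1\}^M$.
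Given a function $\phi$ of the levels $y\in\{1,0,-1\}^M$, define a function of $(u,\tau)$ by
\[
    (\mathcal D\phi)(u,\tau)=\tfrac12\bigl(\E[\phi\mid y_u=1]-\E[\phi\mid y_u=-1]\bigr),
\]
where in both expectations the levels $y_{u'}$ with $u'\ne u$ are independent and uniform on $\{0,\tau_{u'}\}$.
Give $(u,\tau)$ the uniform measure.
Give $y$ the product measure in which the levels $1,0,-1$ have probabilities $\frac14,\frac12,\frac14$.
We bound the norm of $\mathcal D$ between the corresponding $L^2$ spaces.

The functions $1$, $\sqrt2\,y$ and $2y^2-1$ are an orthonormal basis for one coordinate, and their products are an orthonormal basis for the pool.
The function $2y^2-1$ takes the same value at $1$ and $-1$, and it has mean zero on both $\{0,1\}$ and $\{0,-1\}$.
Thus $\mathcal D$ sends every product containing it to zero.
The remaining products are $\chi_B=\prod_{u'\in B}\sqrt2\,y_{u'}$ for $B\subseteq\{1,\ldots,M\}$, and
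\[
    (\mathcal D\chi_B)(u,\tau)=\one[u\in B]\cdot\sqrt2\prod_{u'\in B\setminus\{u\}}\frac{\tau_{u'}}{\sqrt2}.
\]
For each fixed $u$, distinct sets $B$ containing $u$ give distinct monomials in $\tau$.
The functions $\mathcal D\chi_B$ are therefore orthogonal, and their squared norms are $4|B|2^{-|B|}/M\le2/M$.
It follows that $\|\mathcal D\|\le\sqrt{2/M}$.

Now fix the labeling outside the pools in $A$.
Since $c_A(\omega)=\E_z[F_\omega(z)\prod_{U\in A}z_U]$ for uniform $z$, it is an average of functions $\mathcal D^{\otimes|A|}f'$ of the labeling inside $A$.
Here each $f'$ is obtained from $f$ by fixing the levels outside $A$, and the averaging weights do not depend on the labeling inside $A$.
Each $f'$ has $L^2$ norm at most one, and $\|\mathcal D^{\otimes|A|}\|=\|\mathcal D\|^{|A|}$.
The $L^1$ norm is at most the $L^2$ norm, so \eqref{eq:coefficient} follows.

In a split ranking, the pool $U=U_{g,t}$ has $z_U=1-2\cdot\one[g\in S]$ if $t\le r$, and $z_U=1$ otherwise.
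Hence $\prod_{U\in A}z_U$ is a polynomial of degree at most $|A|$ in the indicators $\one[g\in S]$.
A uniformly random set of size $w$ contains $\ell$ given groups with probability $\binom w\ell/\binom{R-1}\ell$.
The expectation of $\prod_{U\in A}z_U$ given $|S|=w$ is thus a polynomial in $w$ of degree at most $|A|$.
By Lemma~\ref{lem:moments}, the terms with $|A|\le k$ contribute nothing to $\langle f,\Delta_h\rangle$.
Each other term contributes at most $2|c_A(\omega)|$ in absolute value.
Using \eqref{eq:coefficient} and $\binom L\ell\le(eL/\ell)^\ell$, we conclude that
\[
    \E_\omega\bigl|\langle f,\Delta_h\rangle\bigr|
    \le2\sum_{\ell>k}\binom L\ell\Bigl(\frac2M\Bigr)^{\ell/2}
    \le2\sum_{\ell>k}\theta^\ell\le4\theta^{k+1}.\qedhere
\]
\end{proof}

\subsection{Proof of the Lower Bound}

Lemma~\ref{lem:hiding} applies to bounded functions and gives only approximate equality.
A rule may use counters of any size and read them exactly.
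We handle both issues by choosing a basis of maximum volume, as in the barycentric spanners of Awerbuch and Kleinberg~\cite{AK08}.

\begin{proof}[Proof of Proposition~\ref{prop:common}]
We first check the parameters.
We have $L\le126021k^2$ and $M\ge m/(2L)$, so
\[
    \theta\le\frac{2eL^{3/2}}{k\sqrt m}\le\frac{10^9k^2}{\sqrt m}.
\]
Condition \eqref{eq:size} and $s\ge1$ now give $\theta\le10^{-3}$ and $s\theta^k\le10^{-3k}$.
Therefore,
\begin{equation}\label{eq:small}
    4Rs\theta^{k+1}\le24004k^2\cdot10^{-3(k+1)}\le\frac1{40}.
\end{equation}

Let $s'\le s$ be the dimension of the span of the vectors $T(\rho)$.
Choose rankings $\rho_1,\ldots,\rho_{s'}$ whose vectors form a basis of this span with the largest possible absolute determinant.
Write
\[
    T(\rho)=\sum_{\ell=1}^{s'}f_\ell(\rho)\,T(\rho_\ell).
\]
The coefficients are rational, and Cramer's rule gives $|f_\ell(\rho)|\le1$.
The functions $f_\ell$ do not depend on the labeling.
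By Lemma~\ref{lem:hiding} and \eqref{eq:small}, some labeling satisfies
\begin{equation}\label{eq:correction}
    \sum_{h\in\mathbb Z_R}\sum_{\ell=1}^{s'}\bigl|\langle f_\ell,\Delta_h\rangle\bigr|\le\frac1{40}.
\end{equation}
Fix such a labeling.

Let $E_h$ be the signed weighting that puts $\langle f_\ell,\Delta_h\rangle$ on $\rho_\ell$ for each $\ell$.
Then $T(E_h)=T(\Delta_h)$.
Split it into positive and negative parts as $E_h=E_h^+-E_h^-$, and define
\[
    \sigma_g=Q_g+E_g^-+\sum_{h\ne g}E_h^+
    =Q+\sum_hE_h^++(\Delta_g-E_g)\qquad(g\in\mathbb Z_R).
\]
The first expression shows that $\sigma_g$ is a weighted profile.
The second shows that $T(\sigma_g)$ does not depend on $g$.

By \eqref{eq:correction}, $\sigma_g$ is obtained from $Q_g$ by adding weight at most $\frac1{40}$.
Every excess is at least $-2$.
By Lemma~\ref{lem:bad}, every candidate therefore has total excess at least $\frac1{10}-\frac2{40}=\frac1{20}$ in some $\sigma_g$, for some test.
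The total weight of $\sigma_g$ is at most $2R$, so the average excess is at least $\frac1{40R}\ge\gamma/k^2$.
Clearing a common denominator gives the required profiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:common} to the tally of a rule that uses $s$ counters.
The rule returns the same candidate on all profiles in the family.
On one of them, this candidate has average excess at least $\gamma/k^2$.
Lemma~\ref{lem:metric} shows that the distortion is at least $3+\gamma/k^2$.
\end{proof}

\section{Compilation Complexity}\label{sec:compilation}

We now extend the lower bound to summaries that need not be sums.
A rule $f$ is \emph{anonymous} if its winner depends only on the number of voters with each ranking.
We then identify profiles with nonnegative vectors in $\mathbb Z^{\cL}$.
Two profiles of the same size are \emph{equivalent}, written $\sigma\equiv\sigma'$, if $f(\sigma+\eta)=f(\sigma'+\eta)$ for every profile $\eta$.
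A summary from which the winner can be found after further ballots arrive must separate inequivalent profiles.
The \emph{compilation complexity} of $f$ for $n$ voters is the binary logarithm of the number of equivalence classes of $n$-voter profiles, rounded up \cite{CLMR09}.

\begin{theorem}\label{thm:compilation}
Let $k\ge1$ be an integer and let $s=\lfloor(\gamma\sqrt m/k^2)^k\rfloor$.
If an anonymous deterministic rule has distortion less than $3+\gamma/k^2$, then for every $n$ its compilation complexity for $n$ voters is at least $\log_2\binom{n+s}s$.
\end{theorem}

For fixed small $\varepsilon$ and large $m$, a rule with distortion $3+\varepsilon$ thus needs $m^{\Omega(1/\sqrt\varepsilon)}\log n$ bits once $n\ge s^2$.
A rule with distortion $3$ needs $2^{\Omega(m^{1/4})}\log n$ bits.
The counters of Theorem~\ref{thm:upper} lie between $0$ and $n$, so $m^{O(1/\sqrt\varepsilon)}\log n$ bits suffice for distortion $3+\varepsilon$.

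The proof extracts a tally from the equivalence relation.
Similar arguments turn streaming algorithms into linear sketches \cite{Ganguly08,LNW14}.

\begin{proof}[Proof of Theorem~\ref{thm:compilation}]
Let $\Lambda\subseteq\mathbb Q^{\cL}$ be spanned by the differences of equivalent profiles.
It is a proper subspace, since the coordinates of each of its vectors sum to zero.
Choose an integer matrix $T$ with $s'\ge1$ independent rows whose rational kernel is $\Lambda$, and view $T$ as a tally.

Equivalent profiles have equal tallies.
Choose $s'$ rankings whose columns in $T$ are independent.
The $\binom{n+s'-1}{s'-1}$ profiles of size $n$ that use only these rankings have distinct tallies, so they are pairwise inequivalent.
It therefore suffices to prove that $s'\ge s+1$.

Suppose that $s'\le s$, and let $\sigma_1,\ldots,\sigma_R$ be the profiles that Proposition~\ref{prop:common} gives for $T$.
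Each difference $\sigma_g-\sigma_1$ belongs to $\Lambda$.
After multiplying all the profiles by a common positive integer, we can write it as a finite sum $\sum_\ell(\alpha_\ell-\beta_\ell)$ with $\alpha_\ell\equiv\beta_\ell$, where terms may repeat.
Equivalence is transitive and is preserved by adding the same profile to both sides.
Hence, for $\eta_g=\sum_\ell\beta_\ell$,
\[
    \sigma_g+\eta_g=\sigma_1+\sum_\ell\alpha_\ell\equiv\sigma_1+\eta_g.
\]
Put $\eta=\sum_g\eta_g$.
Then $\sigma_g+\eta\equiv\sigma_1+\eta$ for every $g$.
Replacing copies of $\sigma_g$ one at a time gives
\[
    N\sigma_g+\eta\equiv N\sigma_1+\eta\qquad\text{for every integer }N\ge1.
\]

For each $N$, the rule thus has a common winner on the profiles $N\sigma_g+\eta$.
Some candidate $c$ is this winner for infinitely many $N$.
Choose $g$ and a test for which $c$ has average excess at least $\gamma/k^2$ in $\sigma_g$.
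As $N\to\infty$, its average excess in $N\sigma_g+\eta$ converges to its average excess in $\sigma_g$.
By Lemma~\ref{lem:metric}, the distortion is at least $3+\gamma/k^2$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Deterministic C2 rules miss the optimal distortion of $3$, and so does every other deterministic rule with polynomially many counters.
Distortion $3+\varepsilon$ takes $m^{\Theta(1/\sqrt\varepsilon)}$ counters.
First-place counts and comparisons within small sets of candidates already achieve this exponent, up to a constant factor.

Our constants are too weak to improve the numerical bounds of Lin and Wang~\cite{LW26}, and we have not determined the optimal distortion of C2 rules.
It would be interesting to know whether another tally with $O(m^2)$ counters does better than the weighted tournament.
For distortion exactly $3$, the number of counters needed lies between $2^{\Omega(m^{1/4})}$ and $m2^m$.
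Our construction uses on the order of $k^2$ groups, so a lower bound much beyond $2^{\sqrt m}$ would need a different one.

\section*{AI Use Statement}
This paper, including its proofs, was produced by an AI system.
None of the proofs relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem{AK08}
B.~Awerbuch and R.~Kleinberg.
Online linear optimization and adaptive routing.
\emph{Journal of Computer and System Sciences}, 74(1):97--114, 2008.

\bibitem{CFHRWY26}
Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye.
Stable voting rules on the edge of optimal metric distortion.
arXiv:2609.08259, 2026.

\bibitem{CR22}
M.~Charikar and P.~Ramakrishnan.
Metric distortion bounds for randomized social choice.
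In \emph{SODA}, 2022.

\bibitem{CRTW25}
M.~Charikar, P.~Ramakrishnan, Z.~Tan, and K.~Wang.
Metric distortion for tournament voting and beyond.
In \emph{EC}, 2025. arXiv:2505.13630.

\bibitem{CRWW24}
M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu.
Breaking the metric voting distortion barrier.
\emph{Journal of the ACM}, 71(6), 2024.

\bibitem{CCW26}
G.~Chen, Y.~Cheng, and A.~Wang.
Tree Plurality Veto: Voting in few rounds with efficient communication and low metric distortion.
arXiv:2610.24456, 2026.

\bibitem{CLMR09}
Y.~Chevaleyre, J.~Lang, N.~Maudet, and G.~Ravilly-Abadie.
Compiling the votes of a subelectorate.
In \emph{IJCAI}, 2009.

\bibitem{Ganguly08}
S.~Ganguly.
Lower bounds on frequency estimation of data streams.
In \emph{CSR}, 2008.

\bibitem{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{FOCS}, 2020.

\bibitem{HHT24}
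D.~Halpern, S.~Hossain, and J.~Tucker-Foltz.
Computing voting rules with elicited incomplete votes.
In \emph{EC}, 2024.

\bibitem{Kempe20}
D.~Kempe.
Communication, distortion, and randomness in metric voting.
In \emph{AAAI}, 2020.

\bibitem{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{IJCAI}, 2022.

\bibitem{KK23}
F.~E. Kizilkaya and D.~Kempe.
Generalized veto core and a practical voting rule with optimal metric distortion.
In \emph{EC}, 2023.

\bibitem{LNW14}
Y.~Li, H.~L. Nguyen, and D.~P. Woodruff.
Turnstile streaming algorithms might as well be linear sketches.
In \emph{STOC}, 2014.

\bibitem{LW26}
J.~Lin and C.~Wang.
Improved metric distortion bounds for deterministic weighted-tournament voting rules.
arXiv:2608.15247, 2026.

\bibitem{MW19}
K.~Munagala and K.~Wang.
Improved metric distortion for deterministic social choice rules.
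In \emph{EC}, 2019.

\bibitem{NS94}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity}, 4:301--313, 1994.

\bibitem{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents}, 2006.

\bibitem{Sherstov11}
A.~A. Sherstov.
The pattern matrix method.
\emph{SIAM Journal on Computing}, 40(6):1969--2000, 2011.

\bibitem{Spalek08}
R.~\v{S}palek.
A dual polynomial for OR.
arXiv:0803.4516, 2008.

\bibitem{Szego}
G.~Szeg\H{o}.
\emph{Orthogonal Polynomials}.
American Mathematical Society, 4th edition, 1975.

\bibitem{XC10}
L.~Xia and V.~Conitzer.
Compilation complexity of common voting rules.
In \emph{AAAI}, 2010.

\end{thebibliography}

\end{document}
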